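\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage[hidelinks]{hyperref}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\hM}{\hat M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\spv}{sp}

\begin{document}

\title{The exact radius of overconvergence of \'etale $(\varphi,\Gamma)$-modules}
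\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a finite extension of $\Qp$. Gao gave an explicit lower bound for the overconvergence radius of the \'etale $(\varphi,\Gamma)$-module of a $\Zp$-representation of $G_K$. We determine this radius, truncated at $1$, for every representation. It is the radius at which a condition on generic discs first fails, after each indecomposable summand has been twisted in the best way. For de Rham representations the answer is a simple function of a ramification break, and for trianguline representations it is a simple function of the parameters. The proof studies the spectral radius of $\gamma-1$ along the annulus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overconvergence and its radius}
Fix a prime $p$ and a finite extension $K/\Qp$, with ramification index $e$ and residue degree $f$. Put $G_K=\Gal(\overline K/K)$, $H_K=\Gal(\overline K/K(\boldsymbol\mu_{p^\infty}))$ and $\Gamma=G_{\Qp}/H_{\Qp}$, and let $\chi:\Gamma\simeq\Zp^\times$ be the cyclotomic character.

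Let $T$ be a free $\Zp$-module of rank $d$ with a continuous action of $G_K$. Fontaine's \'etale $(\varphi,\Gamma)$-module \cite{Fo} and its submodules of overconvergent elements are
\[
\hM(T)=(\cO_{\widehat\cE^{\rm ur}}\otimes_{\Zp}T)^{H_K},\qquad
\hM^{\dagger,r}(T)=(\cO^{\dagger,r}_{\widehat\cE^{\rm ur}}\otimes_{\Zp}T)^{H_K}.
\]
One calls $\hM(T)$ \emph{overconvergent on $(0,r]$} if $\hM(T)=\cO_\cE\otimes_{\cO_\cE^{\dagger,r}}\hM^{\dagger,r}(T)$. We use the conventions of \cite{Gao}, recalled in \S\ref{ss rings}. With them, $(0,r]$ stands for the annulus $0<v(u)\le r$, where $u$ is the cyclotomic variable and $v(p)=1$. We define the \emph{radius of overconvergence} by
\[
r(T)=\sup\{r\in(0,1):\ \hM(T)\text{ is overconvergent on }(0,r]\}.
\]
Cherbonnier and Colmez \cite{CC} proved that $r(T)>0$, and Gao made this effective.

\begin{thm}[\cite{Gao}]\label{thm Gao}
We have $r(T)\ge 1/(21pfe^2d^2p^{fed})$.
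\end{thm}

\subsection{The exact radius}\label{ss results}
Our aim is to replace this inequality by an equality. Put $\nu=1$ if $p$ is odd and $\nu=2$ if $p=2$, and let $\gamma\in\Gamma$ satisfy $\chi(\gamma)=1+\nu p$. Fix a complete algebraically closed field $\Omega\supset\overline{\mathbb Q}_p$ with value group $\mathbb R$. The group $\Gamma$ acts on the open unit disc of $\Omega$ by $1+x\mapsto(1+x)^{\chi(g)}$.

Let $D$ be a $(\varphi,\Gamma)$-module over the Robba ring $\cR$ with coefficients in a finite extension $E/\Qp$. Let $s>0$ be small and irrational, and let $\mu>s$. We say that $D$ is \emph{$\mu$-trivial at $s$} if, for each $x\in\Omega$ with $v(x)=s$, the restriction of $D$ to the disc
\[
B(x,\mu)=\{y:v(y-x)\ge\mu\}
\]
has a basis fixed by all the powers of $\gamma$ which preserve this disc. The condition becomes weaker as $\mu$ grows.

\begin{defn}
For irrational $s>0$, let $\beta_D(s)$ be the infimum of the $\mu>s$ such that $D$ is $\mu/p^n$-trivial at $s/p^n$ for all large $n$. Put
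\[
\rho(D)=\sup\Big\{r\le1:\ \sup_{s<r}\beta_D(s)<\frac p{p-1}\Big\}.
\]
\end{defn}

Thus $\beta_D$ is an equivariant version of Dwork's generic radius of convergence. It depends only on the germ of $D[1/t]$ at the boundary of the disc, where $t=\log(1+u)$, and it does not involve the Frobenius of $D$.

Let $D(T)$ be the $(\varphi,\Gamma)$-module over $\cR$ attached to $E\otimes\Ind_{G_K}^{G_{\Qp}}T$. For $E$ large enough we can write
\begin{equation}\label{eq dec}
D(T)[1/t]=\bigoplus_i D_i[1/t],
\end{equation}
where the $D_i$ are $(\varphi,\Gamma)$-modules and each $D_i[1/t]$ is \emph{absolutely indecomposable}, that is, indecomposable after every finite extension of $E$. Here is our main theorem.

\begin{thm}\label{thm main}
For every $T$ we have
\[
r(T)=\min_i\ \sup_\delta\ \rho(D_i(\delta)),
\]
where $\delta$ runs over the continuous characters $\Gamma\to\overline{\mathbb Q}_p^\times$.
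\end{thm}

The formula can be evaluated for the two main classes of representations, and it gives an upper bound in general. Let $\ell(a)=\min_{k\ge0}(p^ka-k)$, with $k$ an integer. This is an increasing bijection $(0,\infty)\to\mathbb R$.

\begin{thm}\label{thm explicit}
\begin{enumerate}
\item Suppose $T[1/p]$ is de Rham. Identify $H_{\Qp}$ with the absolute Galois group of $\mathbb F_p(\!(u)\!)$. Let $j$ be the highest upper ramification break for the action of its inertia subgroup on $D_{\rm pst}(\Ind_{G_K}^{G_{\Qp}}T[1/p])$, with $j=0$ for a tame action. Then
\[
r(T)=\min\Big(1,\frac p{(p-1)(j+1)}\Big).
\]
\item Suppose each $D_i$ is a successive extension of rank one modules $\cR(\delta_{i,a})$. Then
\[
r(T)=\min\Big(1,\ \frac1\nu\min_{i,a,b}v\big(\delta_{i,a}(1+\nu p)-\delta_{i,b}(1+\nu p)\big)\Big).
\]
\item For any $T$, if $\alpha,\alpha'$ are Sen weights of the same $D_i$, then $\ell(r(T))\le1+v(\alpha-\alpha')$.
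\end{enumerate}
\end{thm}

To compare with Theorem \ref{thm Gao}, we also record what the method gives in the worst case.

\begin{thm}\label{thm uniform}
We have
\[
r(T)\ge\frac1{(\nu+1)p^{v(e)}d}\ge\frac1{3ed}.
\]
One may replace $d$ by the largest dimension of a Jordan--H\"older factor of $T[1/p]$. For $p$ odd, the first bound is attained for all $e,f$ and all $d$ of the form $p^{m-1}(p-1)$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item The twists in Theorem \ref{thm main} are needed. A character of $\Gamma$ has radius $1$, while its invariant $\rho$ can be arbitrarily small (Corollary \ref{cor add}).
\item We do not treat intervals $(0,r]$ with $r\ge1$, and we do not decide whether the supremum $r(T)$ is attained.
\item Unlike \cite{Gao}, we take the theorem of Cherbonnier and Colmez as an input.
\end{enumerate}
\end{rem}

\subsection{Strategy of proof}
Let $\lambda(s)$ be the spectral valuation of $\gamma-1$ on the sections of $D$ over the circle $v(u)=s$. It is a concave function of $s$. As long as $\lambda(s)>\nu s$, the projector $\varphi\psi$ is a spectral projector, and this lets us continue $D$ to a larger annulus. The process stops exactly at $s=\rho(D)$.

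Suppose that $D$ nevertheless extends beyond $\rho(D)$. Frobenius and concavity then force $\lambda$ to be constant on an interval whose endpoints have ratio greater than $p$. On that interval the leading terms of the eigenvalues of $\gamma-1$ are constants, and they split $D[1/t]$. If $D[1/t]$ is indecomposable, there is a single leading term, and a twist removes it.

\subsection{Structure of the paper}
In \S\ref{s models} we translate overconvergence into the existence of models on annuli. In \S\ref{s spectral} we study $\lambda$ and relate it to $\rho$. Theorem \ref{thm main} is proved in \S\ref{s main}. In \S\ref{s explicit} we prove Theorems \ref{thm explicit} and \ref{thm uniform} and discuss earlier work.

\subsection{Notations}
We write $\Delta=\gamma-1$ and $\eps=1+u$. Note that $v(\chi(\gamma)-1)=\nu$. We have $\ell(a)=a$ for $a\ge\frac1{p-1}$ and $\ell(pa)=\ell(a)+1$ for $a\le\frac1{p-1}$. Hence $\ell(\nu s)=\ell(s)+\nu-1$ for $s\le1$.

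Norms are written additively and called valuations. For a bounded operator $A$ on a space with valuation $w$, put
\[
w(A)=\inf_{y\neq0}\big(w(Ay)-w(y)\big),\qquad \spv(A)=\lim_k w(A^k)/k\ \ge w(A).
\]
The \emph{spectral valuation} $\spv(A)$ depends only on the equivalence class of $w$. It is ultrametric on commuting operators. By expanding $A^k$ one sees that
\begin{equation}\label{eq perturb}
w(C)=\spv(C)<w(A-C)\quad\Longrightarrow\quad\spv(A)=\spv(C).
\end{equation}

\section{$(\varphi,\Gamma)$-modules, models, and overconvergence}\label{s models}

\subsection{Period rings}\label{ss rings}
Let $R=\varprojlim_{x\mapsto x^p}\cO_{\overline K}/p$, let $\Fr R$ be its fraction field, and let $\underline\eps\in R$ be given by a compatible system of primitive $p^n$-th roots of unity. Put $u=[\underline\eps]-1$ and normalize $v_R(\underline\eps-1)=\frac p{p-1}$. The ring $W(\Fr R)^{\dagger,r}$ consists of the $x=\sum_{i\ge0}p^i[x_i]$ with $i+r\frac{p-1}pv_R(x_i)\to\infty$. The minimum of this sequence is a multiplicative valuation $v_r(x)$, for which the ring is complete. Frobenius maps it bijectively onto $W(\Fr R)^{\dagger,r/p}$.

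Let $\cO_\cE$ be the $p$-adic completion of $W(k)(\!(u)\!)$, where $k$ is the residue field of $K$. Let $\cO_{\widehat\cE^{\rm ur}}\subset W(\Fr R)$ be the completion of its maximal unramified extension. For these rings the superscript $\dagger,r$ means intersection with $W(\Fr R)^{\dagger,r}$.

By Shapiro's lemma, $\hM$ and $\hM^{\dagger,r}$ take induction from $G_K$ to $G_{\Qp}$ to induction from $G_K/H_K$ to $\Gamma$. So $r(T)=r(\Ind T)$, and \emph{we assume $K=\Qp$ until \S\ref{ss uniform}}.

For an interval $I\subset(0,1)$, let $\cR^I$ be the ring of Laurent series over $E$ which converge for $v(u)\in I$. It carries the Gauss valuations $v_s$ for $s\in I$. We have $\cR=\bigcup_r\cR^{(0,r]}$, and we put $\cR_s=\cR^{[s,s]}$. We use the following standard facts for $r<1$; see \cite[\S II]{CC}, \cite[\S7]{Co08} and \cite[\S2]{Ke05a}.
\begin{itemize}
\item The rings $\cR^{(0,r]}$ and $\cR$ are B\'ezout domains, and $\cR_s$ is a field if $s$ is irrational.
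\item The ring $\cO_\cE^{\dagger,r}$ consists of the series in $\cR^{(0,r]}$ with coefficients in $\Zp$, and the two meanings of $v_r$ agree on it. It is a principal ideal domain, and its nonzero elements have finitely many zeros.
\item We have $\cR^{I/p}=\bigoplus_{a=0}^{p-1}\eps^a\varphi(\cR^I)$.
\end{itemize}
If $D$ is a $(\varphi,\Gamma)$-module, then $D=\bigoplus_a\eps^a\varphi(D)$, and likewise for $D[1/t]$ and $\hM(T)$. As usual, $\psi(\sum_a\eps^a\varphi(y_a))=y_0$.

We need the theorem of \cite{CC} in the following form (see also \cite[\S4.2]{BC}): some basis of $\hM(T)$ is an $\cO_\cE^{\dagger,s}$-basis of $\hM^{\dagger,s}(T)$ for all small $s$. It is then a basis of $D(T)$.

\subsection{Models}
Let $D$ be a $(\varphi,\Gamma)$-module of rank $d$ over $\cR$, and let $0<r<1$.

\begin{defn}
A \emph{model} of $D$ on $(0,r]$ is a $\Gamma$-stable $\cR^{(0,r]}$-module $M\subset D[1/t]$, spanned by a basis of $D[1/t]$ in which the matrix of $\varphi$ lies in $\GL_d(\cR^{(0,r/p]}[1/t])\cap\GL_d(\cR)$. It is \emph{strict} if this basis is a basis of $D$ and the matrix lies in $\GL_d(\cR^{(0,r/p]})$. We write $M^I=\cR^I\otimes M$ and $M_s=\cR_s\otimes M$.
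\end{defn}

By the definition of a $(\varphi,\Gamma)$-module, there is a strict model with continuous $\Gamma$-action when $r$ is small. If $\Pi$ is an idempotent endomorphism of $D[1/t]$, then $\Pi D$ is finitely generated and torsion free, so it is a $(\varphi,\Gamma)$-module. This gives \eqref{eq dec}, by induction on the rank.

\begin{lemma}\label{lem models}
\begin{enumerate}
\item If $M$ is a model on $(0,r]$, then $M[1/t]$ is unique, and functorial in $D[1/t]$. A strict model on $(0,r]$ is unique, and functorial in $D$.
\item If $D[1/t]=\bigoplus D_i[1/t]$, then $D$ has a model on $(0,r]$ if and only if every $D_i$ has one.
\end{enumerate}
\end{lemma}
\begin{proof}
For all $n$ we have
\begin{equation}\label{eq psi}
M[1/t]=\psi^n\big(M^{(0,r/p^n]}[1/t]\big),
\end{equation}
and this holds without inverting $t$ if $M$ is strict. A morphism commutes with $\psi$ and is defined on $(0,r/p^n]$ for large $n$. This gives (1). If $\Pi$ is the projector onto $D_i[1/t]$, then $\Pi$ preserves $M[1/t]$ by (1). The module $\Pi M$ is free by the B\'ezout property, and it is a model of $D_i$. The converse in (2) is clear.
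\end{proof}

\subsection{Overconvergence}

\begin{prop}\label{prop crit}
Let $0<r<1$, and let $N$ be a model of $D(T)$ on some small interval. The following are equivalent.
\begin{enumerate}
\item[(a)] $\hM(T)$ is overconvergent on $(0,r]$.
\item[(b)] $\hM^{\dagger,r}(T)$ generates $\hM(T)$ over $\cO_\cE$.
\item[(c)] $D(T)$ has a model on $(0,r]$.
\item[(d)] For all large $n$, the module $N^{(0,r/p^n]}[1/t]$ is stable under $\varphi^n\psi^n$.
\end{enumerate}
If they hold, $\hM^{\dagger,r}(T)$ is free of rank $d$ and spans a model.
\end{prop}
\begin{proof}
Clearly (a) implies (b), and (c) implies (d) by \eqref{eq psi}.

Assume (b). Choose $x_1,\dots,x_d\in\hM^{\dagger,r}$ forming a basis of $\hM$. Let $r'\le r$, let $n$ be large, and let $c\ne0$ be the determinant of the $\varphi^n(x_i)$ in a basis of $\hM^{\dagger,r'/p^n}$. Choose $a$ with $c'=\psi^n(\eps^{-a}c)\neq0$. If $\sum f_ix_i\in\hM^{\dagger,r'}$, Cramer's rule gives $c\varphi^n(f_i)\in\cO_\cE^{\dagger,r'/p^n}$, and so $c'f_i\in\cO_\cE^{\dagger,r'}$. Thus
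\[
c'\hM^{\dagger,r'}\subset\textstyle\bigoplus_i\cO_\cE^{\dagger,r'}x_i .
\]
The case $r'=r$ shows that $\hM^{\dagger,r}$ is free of rank $d$. This proves (a), and we may take the $x_i$ to be a basis of $\hM^{\dagger,r}$. The case $r'=r/p$ shows that the matrix $A$ of $\varphi$ has entries in the fraction field of $\cO_\cE^{\dagger,r/p}$. The points where $A$ or $A^{-1}$ has a pole form a finite set, which is $\Gamma$-stable since $\varphi$ commutes with $\Gamma$. A point with finite orbit is a zero of $t$. So the $x_i$ span a model, and (c) holds.

Assume (d). Take $n$ large and $y\in\hM^{\dagger,r/p^n}$. In a basis of this module, the coordinates of $\varphi^n\psi^n(y)$ lie in $\cR^{(0,r/p^n]}[1/t]$, and also in $\cO_\cE^{\dagger,s}$ for some $s$. So they have finitely many poles, and multiplication by $\varphi^{n+m}(u)^m$ takes them into $\cO_\cE^{\dagger,r/p^n}$ for large $m$. It follows that $\varphi^m(u)^m\psi^n(y)\in\hM^{\dagger,r}$. Now $\varphi^m(u)$ is a unit of $\cO_\cE$, and $y\mapsto\psi^n(y)$ maps $\hM^{\dagger,r/p^n}$ onto $\hM/p$. Nakayama's lemma gives (b).
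\end{proof}

\section{Spectral valuations of models}\label{s spectral}

\subsection{The function $\lambda$}
Let $M$ be a model of $D$ on $(0,r]$, and let $I\subset(0,r)$. For an operator $A$ in the ring generated by $\gamma$ and $\cR^I$, and for $s\in I$, let $\lambda_A(s)\in\mathbb R\cup\{\infty\}$ be its spectral valuation on $M_s$. We put $\lambda=\lambda_\Delta$.

A basis $(y_i)$ of $M$ defines valuations $v_s$ on the $M_s$, and
\[
v_s(A^k)=\inf_{n,i}\big(v_s(A^k(u^ny_i))-ns\big).
\]
Hence \emph{$\lambda_A$ is concave}, and it is continuous in the interior of $I$. By Lemma \ref{lem models}, $\lambda(s)$ is independent of the model for irrational $s$, and then for all $s$. The binomial formula for $(1+\Delta)^p$ and induction give
\begin{equation}\label{eq power}
\min\Big(\lambda_{\gamma^{p^m}-1}(s),\frac p{p-1}\Big)=\min\Big(p^m\lambda(s),\frac p{p-1}\Big).
\end{equation}

Put $\kappa(s)=v_s(\gamma(u)/u-1)$, so that $v_s(\Delta f)\ge v_s(f)+\kappa(s)$ for $f\in\cR_s$. For $s<1$ it equals $\min(1,(p-1)s)$ if $p$ is odd, and $\min(1+s,3s)$ if $p=2$. In both cases
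\[
\kappa(s)>\nu s=v_s(\eps^\nu-1).
\]

\begin{lemma}\label{lem frob}
Let $s<r$.
\begin{enumerate}
\item If $\mu<\min(\lambda(s),\kappa(s))$, there is a valuation $w$ on $M_s$, equivalent to $v_s$, such that $w(\Delta)\ge\mu$ and $w(fy)\ge v_s(f)+w(y)$.
\item We have $\min(\lambda(s),\nu s)\le\lambda(s/p)\le\lambda(s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $w(y)=\inf_k(v_s(\Delta^ky)-k\mu)$ and use the Leibniz rule
\[
\Delta^k(fy)=\sum_i\binom ki\gamma^i\Delta^{k-i}(f)\,\Delta^i(y).
\]
For (2) we may assume that $s$ is irrational. Then
\begin{equation}\label{eq frob}
M_{s/p}=\bigoplus_{a=0}^{p-1}\eps^a\varphi(M_s),\qquad
\Delta(\eps^a\varphi(y))=\eps^a\varphi\big(\eps^{\nu a}\Delta y+(\eps^{\nu a}-1)y\big).
\end{equation}
The summand $a=0$ gives the upper bound, and (1) gives the lower bound.
\end{proof}

\begin{lemma}\label{lem hensel}
Let $Q\in\cO_E[X]$ be monic with all its roots in $E$, and suppose $\lambda_{Q(A)}>0$ on $I$. Let $\alpha$ run over representatives of the roots of $Q$ modulo the maximal ideal. Then there are compatible orthogonal projectors $\Pi_\alpha$ on $M^I$ and on the $M_s$ for $s\in I$, with sum $1$, which are limits of polynomials in $A$ over $\cO_E$. Moreover
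\[
\Pi_\alpha M_s=\{y:(A-\alpha)^ky\to0\},
\]
and $\spv(A-\alpha)>0$ on this space.
\end{lemma}
\begin{proof}
For $[a,b]\subset I$ the valuation of $M^{[a,b]}$ is $\min(v_a,v_b)$, so $Q(A)$ is topologically nilpotent on it. Hence the action of $\cO_E[X]$ through $A$ extends continuously to its $(p,Q)$-adic completion, which is $\prod_\alpha\cO_E[\![X-\alpha]\!]$. The element $X-\alpha$ is topologically nilpotent in one factor and a unit in the others.
\end{proof}

\subsection{Good models}
Call a strict model on $(0,r]$ \emph{good} if $\lambda(s)>\nu s$ for all $s<r$. Let $\rho'(D)$ be the supremum of the $r<1$ for which $D$ has a good model. We will show that $\rho'=\rho$.

First we check that $\rho'(D)>0$. For small $s$, continuity of the $\Gamma$-action gives $v_s(\gamma^{p^m}-1)>0$ on $M_s$ for large $m$, so $\lambda(s)>0$ by \eqref{eq power}. Thus $\lambda\ge c>0$ on some interval $[r/p,r]$. By Lemma \ref{lem frob}(2), $\lambda(s)\ge\min(c,p\nu s)$ for all $s\le r$, and this exceeds $\nu s$ for small $s$.

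\begin{prop}\label{prop cont}
If $r_0=\rho'(D)<1$, then $\lambda(s)\to\nu r_0$ as $s$ increases to $r_0$.
\end{prop}
\begin{proof}
The limit exists by concavity and is at least $\nu r_0$. Suppose that it is larger. Let $M$ be the good model on $(0,r]$, where $r_0/p<r<r_0$. The function $\varphi(\eps^\nu-1)$ is invertible on $(0,1/p)$. Put
\[
\theta=\varphi(\eps^\nu-1)^{-1}\Delta,\qquad Q=X(X-1)\cdots(X-p+1).
\]
Let $s<r_0$, and apply \eqref{eq frob} to a good model defined at $s$. On the $a$-th summand, $\theta$ is given by the operator
\[
\frac{\eps^{\nu a}-1}{\eps^\nu-1}+\frac{\eps^{\nu a}}{\eps^\nu-1}\Delta .
\]
The first term differs from $a$ by a function of valuation at least $\nu s$. By Lemma \ref{lem frob}(1), the spectral valuations of $\theta-a$ and of $Q(\theta)$ on this summand are at least
\[
\min\big(\nu s,\ \lambda(s)-\nu s,\ \kappa(s)-\nu s\big).
\]
This bound is positive, and has a positive limit at $r_0$. By continuity, $\lambda_{Q(\theta)}>0$ on $(0,r'/p]$ for some $r'$ with $r_0<r'<\min(1,pr)$.

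Lemma \ref{lem hensel} gives a projector $\Pi_0$ on $M^{(0,r'/p]}$. By the estimate above it equals $\varphi\psi$ on $M_{s/p}$ for $s<r_0$. So $M^{(0,r'/p]}$ is stable under $\varphi\psi$. The $\Gamma$-stable $\cR^{(0,r']}$-module $M'=\psi(M^{(0,r'/p]})$ therefore satisfies
\[
M^{(0,r'/p]}=\textstyle\bigoplus_a\eps^a\varphi(M').
\]
It is finite projective, hence free. If $\mathbf y'$ is a basis, then $\varphi(\mathbf y')$ is a basis of $M^{(0,r'/p]}$. For a basis $\mathbf y$ of $M$, write $\varphi(\mathbf y')=\varphi(\mathbf y)U$ with $U\in\GL_d(\cR^{(0,r/p]})$. Then $\mathbf y'=\mathbf y\psi(U)$ and $\mathbf y=\mathbf y'\psi(U^{-1})$, so $\mathbf y'$ is also a basis of $M$. Hence $M'$ is a strict model on $(0,r']$. Since $\lambda(r_0)>\nu r_0$, it is good slightly beyond $r_0$. This is a contradiction.
\end{proof}

\subsection{Generic discs}
For a model $M$ on $(0,r]$, the notion of $\mu$-triviality makes sense at every irrational $s<r$.

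\begin{lemma}\label{lem disc}
Let $s<r$ be irrational and $0<\eta<1-s$. Put $\mu=\frac p{p-1}-\eta$, and define $\lambda^*$ by $\ell(\lambda^*)=\ell(\nu s)+\eta$. Then
\[
\lambda(s)>\lambda^*\ \Longrightarrow\ M\text{ is $\mu$-trivial at }s\ \Longrightarrow\ \lambda(s)\ge\lambda^*.
\]
\end{lemma}
\begin{proof}
Let $v(x)=s$ and $B=B(x,\mu)$. Evaluation at any point of $B$ is an isometry $\cR_s\to\Omega$. Both $\mu$ and $\mu-\ell(s)$ exceed $\frac1{p-1}$.

\textbf{Step 1.} \emph{A coordinate on $B$.} If $v(y)>0$ is irrational, then $v(\log(1+y))=\ell(v(y))$. It follows that $\gamma^{p^m}$ preserves $B$ if and only if
\[
c:=m+\nu+\ell(s)-\mu=m+\ell(\lambda^*)-\tfrac1{p-1}\ \ge0.
\]
Take the least such $m\ge0$ and put $g=\gamma^{p^m}$. Then $c+\frac1{p-1}=p^m\lambda^*$, and this is less than $\frac p{p-1}$ if $m\ge1$. By \eqref{eq power}, we may replace $\lambda(s)$ and $\lambda^*$ in the statement by $\lambda_{g-1}(s)$ and $c+\frac1{p-1}$. The formula
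\[
1+u=(1+x)\exp\big((\chi(g)^X-1)\log(1+x)\big)
\]
identifies $B$ with the disc $v(X)\ge-c$. The point $X=n$ is $g^nx$, so $g$ acts by $X\mapsto X+1$.

\textbf{Step 2.} \emph{Interpolation.} Let $G_n$ be the matrix of $g^n$. We claim that $M|_B$ has a $g$-invariant basis if and only if there is an analytic matrix $Y(X)$ on $B$ with $Y(n)=G_n(x)$ for all $n\ge0$. If $U$ is the matrix of an invariant basis, take $Y=U(x)U^{-1}$. Conversely, $Y$ satisfies $g(Y)=YG_1$ at the integers $n\ge0$, hence everywhere. The zeros of $\det Y$ form a finite set stable under $X\mapsto X+1$, so there are none. Then $Y^{-1}$ gives an invariant basis.

\textbf{Step 3.} If $\lambda_{g-1}(s)>c+\frac1{p-1}$, the series $\sum_k\binom Xk((g-1)^ky)(x)$ converges on $v(X)\ge-c$ for each $y\in M_s$. Letting $y$ run over a basis, we get $Y$.

Conversely, suppose $Y$ exists. For $y\in M_s$ we then have $(g^ny)(x)=\sum_ia_in^i$ with $v(a_i)\ge v_s(y)+ic-C$, where $C$ does not depend on $y$. The $k$-th finite difference of $X^i$ at $0$ is divisible by $k!$, and it vanishes if $i<k$. So
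\[
v_s((g-1)^ky)\ge v_s(y)+kc+v(k!)-C,
\]
and $\lambda_{g-1}(s)\ge c+\frac1{p-1}$.
\end{proof}

\begin{prop}\label{prop rho}
We have $\rho'(D)=\rho(D)$.
\end{prop}
\begin{proof}
Let $s<\mu<\frac p{p-1}$, $v(x)=s$ and $(1+x_n)^{p^n}=1+x$. The map $\varphi^n:B(x_n,\mu/p^n)\to B(x,\mu)$ is a Galois covering with group $\boldsymbol\mu_{p^n}$, and the two discs have the same stabilizer in $\Gamma$. So $\mu$-triviality at $s$ implies $\mu/p^n$-triviality at $s/p^n$.

Let $r<\rho'(D)$. Choose $0<\eta<1-r$ with $\ell(\lambda(s))>\ell(\nu s)+\eta$ on $[r/p,r]$. By Lemma \ref{lem disc}, $\beta_D\le\frac p{p-1}-\eta$ on this interval. Since $\beta_D(s/p)=\beta_D(s)/p$, we get $\rho(D)\ge r$.

Now suppose $r_0=\rho'(D)<\rho(D)$. There is $\mu=\frac p{p-1}-\eta$, with $0<\eta<1-r_0$, such that $\beta_D(s)<\mu$ for all irrational $s<r_0$. Fix such an $s$ and a good model $M$ defined beyond $s$. By Lemma \ref{lem disc}, $M$ has an invariant basis on $B(x,\mu')$ for some $\mu'\in[\mu,\frac p{p-1})$. For large $n$ it also has an invariant basis $\mathbf y$ on $B(x_n,\mu/p^n)$.

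On $B(x_n,\mu'/p^n)$, the basis $\mathbf y$ differs from the pullback of the first basis by a matrix invariant under a nontrivial power of $\gamma$. This matrix is constant, because the orbit of $x_n$ is infinite. So $\mathbf y$ is fixed by $\boldsymbol\mu_{p^n}$ on the smaller disc, hence on the larger one, and it descends to $B(x,\mu)$. Thus $M$ is $\mu$-trivial at $s$, and $\ell(\lambda(s))\ge\ell(\nu s)+\eta$. As $s\to r_0$, this contradicts Proposition \ref{prop cont}.
\end{proof}

\begin{cor}\label{cor add}
If $0\to D'\to D\to D''\to0$ is exact, then $\rho(D)=\min(\rho(D'),\rho(D''))$. In rank one, $\rho(\cR(\delta))=\min\big(1,v(\delta(1+\nu p)-1)/\nu\big)$.
\end{cor}
\begin{proof}
Let $r_0$ be the least of the three invariants. We may assume $r_0<1$. For $r<r_0$ the strict models on $(0,r]$ form an exact sequence, as one sees after pullback by a large power of $\varphi$. So on $(0,r_0)$ the function $\lambda$ of $D$ is the minimum of those of $D'$ and $D''$. By Proposition \ref{prop cont}, each of the three modules has $\rho=r_0$ if and only if its function $\lambda$ tends to $\nu r_0$. The first assertion follows.

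The module $\cR(\delta)$ has strict models for all $r$. On it, $\gamma-1$ is $(1+z)\Delta+z$, where $z=\delta(1+\nu p)-1$ and $\Delta$ acts on functions. Since $\kappa(s)>\nu s$, we have $\lambda(s)>\nu s$ if and only if $v(z)>\nu s$.
\end{proof}

\section{Twists and main theorem}\label{s main}

\subsection{Models beyond $\rho(D)$}
In this subsection $D$ has rank $d$ and has a model $M$ on $(0,r]$, and we suppose that $r_0=\rho(D)<r$. Put $\lambda_0=\nu r_0$ and $J=(r_0/p,r)$.

\begin{lemma}\label{lem const}
The function $\lambda$ is equal to $\lambda_0$ on $J$.
\end{lemma}
\begin{proof}
The concave function $\lambda(s)-\nu s$ is positive for $s<r_0$ and vanishes at $r_0$, by Propositions \ref{prop cont} and \ref{prop rho}. So it is negative for $s>r_0$. Lemma \ref{lem frob}(2) now gives $\lambda(s/p)=\lambda(s)$ for $r_0\le s<r$.

Take $s$ slightly larger than $r_0$, so that $r_0/p<s/p<r_0<s$. By concavity, $\lambda(r_0/p)=\lambda(r_0)$ implies $\lambda(s/p)\ge\lambda(r_0)$, and $\lambda(s/p)=\lambda(s)$ implies the opposite inequality. The four values are therefore equal, and $\lambda$ is constant on $[r_0/p,s]$. The relation $\lambda(s/p)=\lambda(s)$ extends this to $J$.
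\end{proof}

Let $F$ be the fraction field of $\cR^{(0,r]}$. The tuples $(y,\gamma y,\dots,\gamma^{d-1}y)$ with $y\in M$ form a $\mathbb Q$-vector space, which spans $(F\otimes M)^d$ by linear independence of the automorphisms $\gamma^i$. So they are Zariski dense, and we can choose $y$ such that $y,\Delta y,\dots,\Delta^{d-1}y$ is a basis of $F\otimes M$. Let $C$ be the $F$-linear map which agrees with $\Delta$ on this basis, and let
\[
P=X^d+a_1X^{d-1}+\dots+a_d
\]
be its characteristic polynomial.

\begin{lemma}\label{lem comp}
For irrational $s\in(r_0,r)$ we have $\min_iv_s(a_i)/i=\lambda_0$. Moreover $M_s$ has an $\cR_s$-vector space valuation $w$ with $w(C)=\lambda_0$ and $w(\Delta-C)\ge\kappa(s)>\lambda_0$.
\end{lemma}
\begin{proof}
Put $\mu=\min_iv_s(a_i)/i=\spv(C)$ and $\mu'=\min(\mu,\kappa(s))$. Define
\[
w\Big(\sum f_i\Delta^iy\Big)=\min_i\big(v_s(f_i)+i\mu'\big).
\]
Then $w(C)\ge\mu'$. Since $(\Delta-C)(\sum f_i\Delta^iy)=(1+C)(\sum\Delta(f_i)\Delta^iy)$, we have $w(\Delta-C)\ge\kappa(s)+\min(0,\mu')\ge\mu'$. So $\lambda(s)\ge\mu'$. But $\lambda(s)=\lambda_0<\nu s<\kappa(s)$. Hence $\mu'=\mu<w(\Delta-C)$, and $\mu=\lambda_0$ by \eqref{eq perturb}.
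\end{proof}

For irrational $s\in(r_0,r)$, the $a_i$ have Laurent expansions $\sum_na_{i,n}u^n$ which converge in a neighbourhood of $s$. We write accordingly $P=\sum_nP_nu^n$ with $P_n\in E[X]$.

For $z\in\overline{\mathbb Q}_p$ with $v(z)>0$, let $\delta_z$ be a character of $\Gamma$ with $\delta_z(\gamma)=(1+z)^{-1}$. After enlarging $E$, the module $M$ gives a model of $D(\delta_z)$, whose function $\lambda$ is $\lambda_{\Delta-z}$. Note that $\rho(D(\delta))$ depends only on $\delta(\gamma)$.

\begin{prop}\label{prop improve}
If $D[1/t]$ is absolutely indecomposable, then $\rho(D(\delta))>r_0$ for some $\delta$.
\end{prop}
\begin{proof}
\textbf{Step 1.} \emph{The leading terms are constant.} Fix an irrational $s\in(r_0,r)$. By Lemma \ref{lem comp}, $v(a_{i,n})+ns'\ge i\lambda_0$ for all irrational $s'$ near $s$. If $n\neq0$, the inequality must be strict at $s$. So $v_s(a_i-a_{i,0})>i\lambda_0$ for all $i$. Since $P(C)=0$, we get $w(P_0(C))>d\lambda_0$, and then $w(P_0(\Delta))>d\lambda_0$.

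Enlarge $E$ so that $P_0$ splits. Its roots have valuation at least $\lambda_0$, and one root $\varpi$ has valuation $\lambda_0$. Put $Z=\Delta/\varpi$ and $Q(X)=\varpi^{-d}P_0(\varpi X)$. The concave function $\lambda_{Q(Z)}$ is nonnegative on $J$ by Lemma \ref{lem const}, and positive at $s$. So it is positive on $J$, and Lemma \ref{lem hensel} gives projectors $\Pi_\alpha$ on $M^J$.

\textbf{Step 2.} \emph{The projectors are linear.} For $f\in\cR_s$ and $x\in M_s$ we have
\[
(Z-\alpha)(fx)=\gamma(f)(Z-\alpha)x+(1+\varpi\alpha)\varpi^{-1}\Delta(f)\,x.
\]
The operator $\varpi^{-1}\Delta$ on $\cR_s$ has valuation at least $\kappa(s)-\lambda_0>0$. Iterating the formula shows that $\{x:(Z-\alpha)^kx\to0\}$ is an $\cR_s$-subspace. So each $\Pi_\alpha$ is linear on $M_s$, and hence on $M^J\subset M_s$.

\textbf{Step 3.} \emph{The projectors extend to $D[1/t]$.} Let $U$ be the matrix of $\Pi_\alpha$, with entries in $\cR^J$, and let $A$ be the matrix of $\varphi$. As a limit of polynomials in $\gamma$ over $E$, the projector commutes with $\Gamma$ and with $\varphi:M_s\to M_{s/p}$. Here we use that $s$ and $s/p$ both lie in $J$. Thus
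\[
U=A\varphi(U)A^{-1}\quad\text{on the nonempty interval }J\cap(J/p).
\]
This equation continues $U$ successively to $J/p,J/p^2,\dots$, with poles only at zeros of $t$. Since $A\in\GL_d(\cR)$ and $\varphi(t)=pt$, the order of the poles stops growing after finitely many steps. So $\Pi_\alpha$ is an idempotent of $D[1/t]$ commuting with $\varphi$ and $\Gamma$.

By indecomposability, $\Pi_\alpha=1$ for one $\alpha$. Put $z=\varpi\alpha$. Then $\lambda_{\Delta-z}(s)>\lambda_0$. If we had $\rho(D(\delta_z))\le r_0$, Lemma \ref{lem const} for $D(\delta_z)$ would give $\lambda_{\Delta-z}(s)\le\lambda_0$. So $\rho(D(\delta_z))>r_0$.
\end{proof}

Successive twists may need larger and larger fields $E$, so we must rule out an infinite sequence of small improvements.

\begin{lemma}\label{lem attained}
If $\rho^*=\sup_\delta\rho(D(\delta))<r$, then this supremum is attained.
\end{lemma}
\begin{proof}
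Fix an irrational $s\in(\rho^*,r)$. By Lemma \ref{lem const}, $\lambda_{\Delta-z}(s)=\nu\rho(D(\delta_z))$ for all $z$, and we must show that this function of $z$ has a maximum. Since $\kappa(s)>\nu\rho^*$, we may assume after a twist that
\[
\lambda_1:=\lambda_0+(\kappa(s)-\lambda_0)/d>\nu\rho^*.
\]
If $v(z)<\lambda_0$, then $\lambda_{\Delta-z}(s)=v(z)<\lambda(s)$. So we only consider the disc $v(z)\ge\lambda_0$.

We claim that $\lambda_{\Delta-z}(s)=\spv(C-z)$ on this disc. Put $\mu=\min(\spv(C-z),\lambda_1)\ge\lambda_0$. With $w$ as in Lemma \ref{lem comp}, define
\[
w'(x)=\min_{0\le k<d}\big(w((C-z)^kx)-k\mu\big).
\]
The Cayley--Hamilton theorem gives $w'(C-z)\ge\mu$. We have $w-(d-1)(\mu-\lambda_0)\le w'\le w$, so
\[
w'(\Delta-C)\ge\kappa(s)-(d-1)(\mu-\lambda_0)\ge\mu,
\]
and the last inequality is strict if $\mu<\lambda_1$. It follows that $\mu\le\lambda_{\Delta-z}(s)<\lambda_1$, and then \eqref{eq perturb} proves the claim.

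Let $P_{n,i}(z)$ be the coefficient of $X^{d-i}$ in $P_n(X+z)$. Then
\[
\spv(C-z)=\min_{n\in\Z,\ 1\le i\le d}\ \frac{v(P_{n,i}(z))+ns}i .
\]
Only finitely many pairs $(n,i)$ give a value below $\lambda_1$ somewhere on the disc. Let $S$ be the finite set consisting of $0$ and the roots of these polynomials $P_{n,i}$. If we replace $z$ by a nearest point of $S$, we stay in the disc, and none of the relevant $v(P_{n,i}(z))$ decreases. So the maximum is attained on $S$.
\end{proof}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm main}]
Let $r<\min_i\sup_\delta\rho(D_i(\delta))$. By Proposition \ref{prop rho}, a twist of each $D_i$ has a model on $(0,r]$, after enlarging $E$. Hence so have the $D_i$ and $D(T)$. By Proposition \ref{prop crit}, $\hM(T)$ is overconvergent on $(0,r]$.

Conversely, suppose that $\hM(T)$ is overconvergent on $(0,r]$ with $r<1$. By Proposition \ref{prop crit} and Lemma \ref{lem models}, each $D_i$ has a model on $(0,r]$. If $\sup_\delta\rho(D_i(\delta))<r$, then some twist attains the supremum by Lemma \ref{lem attained}. Proposition \ref{prop improve} applied to that twist gives a contradiction.
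\end{proof}

\section{Explicit values}\label{s explicit}

\subsection{Triangulations and Sen weights}
Theorem \ref{thm explicit}(2) follows from Theorem \ref{thm main} and Corollary \ref{cor add}, since $\sup_z\min_av(z_a-z)=\min_{a,b}v(z_a-z_b)$ for any finite family $(z_a)$. A twist does not change the differences of Sen weights. So Theorem \ref{thm explicit}(3) follows from Theorem \ref{thm main} and the next lemma.

\begin{lemma}\label{lem Sen}
If $r<\rho(D)$, every Sen weight of $D$ has valuation at least $\ell(r)-1$.
\end{lemma}
\begin{proof}
Let $M$ be a good model defined beyond $r$. By Lemma \ref{lem frob}(2) and concavity, $\lambda\ge\nu r$ on $[r/p,r]$. This interval contains $s=v(\zeta-1)$ for some $\zeta\in\boldsymbol\mu_{p^\infty}$. Consider the quotient of $M_s$ by the minimal polynomial of $\zeta-1$ over $\Qp$. The eigenvalues of $\Delta$ on it have valuation at least $\nu r$. So those of $\log\gamma/\log\chi(\gamma)$ have valuation at least $\ell(\nu r)-\nu=\ell(r)-1$. They are the Sen weights: since $M$ is strict, powers of $\varphi$ identify this quotient, after extension of scalars, with the corresponding quotients near the boundary.
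\end{proof}

\subsection{De Rham representations}
Suppose $V=T[1/p]$ is de Rham, and put $\nabla=\lim_{g\to1}(g-1)/\log\chi(g)$. We use two known results.
\begin{itemize}
\item By Berger \cite{Be02,Be08}, $D(T)$ has a model $N$ on a small interval which is stable under the connection $\partial=t^{-1}\nabla$. This connection lies over $(1+u)\,d/du$. It is quasi-unipotent by the $p$-adic local monodromy theorem, and its monodromy representation on inertia is $D_{\rm pst}(V)$.
\item By the theorem of Crew, Matsuda and Tsuzuki (see \cite[\S5.4]{Ke05b}), the generic radius of convergence of such a connection is $|u|^{j+1}$ near the boundary. That is, if $v(x)=s$ is small and irrational, $N$ has a horizontal basis on $B(x,\mu)$ when $\mu>(j+1)s$, and has none when $\mu<(j+1)s$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm explicit}(1)]
\emph{Lower bound.} Let $r<1$ satisfy $(j+1)r<\frac p{p-1}$. Let $n$ be large and $y\in N^{(0,r/p^n]}$. The Taylor series $\tau_y(X)=\sum_kX^k\binom\partial ky$ converges in $N^{(0,r/p^n]}$ when $v(X)>(j+1)r/p^n$. This includes $X=\zeta-1$ for all $\zeta\in\boldsymbol\mu_{p^n}$. Write $y=\sum_{0\le a<p^n}\eps^a\varphi^n(y_a)$. Since $\partial\varphi=p\varphi\partial$, near the boundary we have
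\[
\tau_y(X)=\sum_a(1+X)^a\eps^a\varphi^n\big(\tau_{y_a}((1+X)^{p^n}-1)\big).
\]
Hence $\varphi^n\psi^n(y)=p^{-n}\sum_\zeta\tau_y(\zeta-1)$ lies in $N^{(0,r/p^n]}$. By Proposition \ref{prop crit}, $r(T)\ge r$.

\emph{Upper bound.} Let $r<r(T)$. By Theorem \ref{thm main} there are $\delta_i$ with $\rho(D_i(\delta_i))>r$. The Sen weights of $D_i$ are integers, so Lemma \ref{lem Sen} gives $v(\log\delta_i(\gamma))\ge\ell(\nu r)$. By the Newton polygon of the logarithm, there is a character $\delta_i'$ with $\log\delta_i'(\gamma)=\log\delta_i(\gamma)$ and $v(\delta_i'(\gamma)-1)\ge\nu r$. A good model on $(0,r]$ stays good when twisted by $\delta_i'^{-1}$. So we may assume that $\delta_i$ has finite order and $\rho(D_i(\delta_i))\ge r$.

Such a twist does not change $\nabla$, and a basis fixed by a nontrivial power of $\gamma$ is horizontal. So for irrational $s<r$ there is $\mu<\frac p{p-1}$ such that $N$ has a horizontal basis on $B(x,\mu/p^n)$ whenever $v(x)=s/p^n$ and $n$ is large. Hence $(j+1)s<\frac p{p-1}$.
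\end{proof}

\subsection{The uniform bound}\label{ss uniform}
We return to a general $K$. Put $T'=\Ind_{G_K}^{G_{\Qp}}T$, $n_0=p^{v(e)}d$ and $h=1/n_0$.

As a representation of the wild inertia group, $T'$ is a direct sum of representations of rank $n_0$. If $\mathfrak a$ is the augmentation ideal of that pro-$p$ group, we therefore have $\mathfrak a^{n_0}T'\subset pT'$. Put $F^i=\mathfrak a^iT'+pT'$. There is a finite tame Galois extension $L/\Qp$ such that $G_L$ acts trivially on every $F^i/F^{i+1}$. Choose a basis of $T'$ adapted to this filtration, and give valuation $ih$ to the basis vectors in $F^i\setminus F^{i+1}$. Then
\begin{equation}\label{eq small}
v(g-1)\ge h\ \text{ on }T',\qquad\text{for all }g\in G_L.
\end{equation}
Enlarging $L$, we may assume that its cyclotomic field of norms is $k'(\!(\bar u^{1/m})\!)$, with $p\nmid m$ and $\bar u=\underline\eps-1$. We lift $\gamma$ to the wild inertia group.

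Fix an irrational $s<1$, and put $W=W(\Fr R)^{\dagger,s}$. Since $v_s(u/[\bar u]-1)\ge1-s$, there is an $m$-th root $\pi\in W^{H_L}$ of $u$ with $v_s(\pi/[\bar u^{1/m}]-1)\ge1-s$. Let $\mathcal A$ be the closure of $W(k')[\pi^{\pm1}]$ in $W$. It is stable under $\gamma$, and $v_s(\Delta)\ge\kappa(s)$ on it. Put $\mathcal X=\sum_a\eps^a\mathcal A$, where $a$ runs over $\Z[1/p]\cap(0,1)$ and $\eps^a=[\underline\eps^a]$.

\begin{lemma}\label{lem TS}
\begin{enumerate}
\item The sum $\mathcal A+\sum_a\eps^a\mathcal A$ is direct and is dense in $W^{H_L}$. On it, the valuation $v'(\sum\eps^af_a)=\min_av_s(f_a)$ satisfies $v'\le v_s\le v'+s$.
\item For $x\in\mathcal X$ we have $\Delta x\in\mathcal X$ and $v'(\Delta x)\le v'(x)+\nu s$.
\item Suppose $y\in W$ and $v_s(gy-y)\ge c$ for all $g\in H_L$. For each $c'<c$ there is $\tilde y\in\mathcal A\oplus\mathcal X$ with $v_s(y-\tilde y)\ge c'$.
\end{enumerate}
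\end{lemma}
\begin{proof}
(1) Put $u_n=\eps^{1/p^n}-1$. For $0\le i<p^n$, the valuations $v_s(u_n^i)=is/p^n$ lie in $[0,s)$. They are distinct modulo $\Z+\Z s/m$, which contains all valuations of nonzero elements of $\mathcal A$. So the $u_n^i$ are orthogonal over $\mathcal A$. They differ from the $\eps^{i/p^n}$ by a matrix in $\GL_{p^n}(\Z)$. This gives directness and the inequalities.

The field $(\Fr R)^{H_L}$ is the completed perfection of the field of norms. Also $[x+y]-[x]-[y]\in p[x]W(R)$ when $v_R(x)\le v_R(y)$. So for $x\in(\Fr R)^{H_L}$, the element $[x]$ is a finite sum of terms $[b]\pi^lu_n^i$ with $b\in k'$, up to an error of valuation at least $v_s([x])+1-s$. Density follows by iteration.

(2) The element $\gamma$ is an isometry for $v'$ and preserves the denominator of $a$. So we may assume that all the $a$ occurring in $x$ have denominator $p^l$. For $g=\gamma^{p^{l-1}}$ we have $g(\eps^af)=\eps^a\eps^{\nu b}g(f)$, with $b$ an integer prime to $p$. Since $v_s(\eps^{\nu b}-1)=\nu s<\kappa(s)$, we get $v'((g-1)x)=v'(x)+\nu s$. Finally $v'(\Delta x)\le v'((g-1)x)$.

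(3) By density we may assume that $y$ is fixed by an open normal subgroup $H'\subset H_L$. Choose $\bar\alpha\in(\Fr R)^{H'}$ with trace $1$ for $H_L/H'$. Taking $p$-power roots, we can make its valuation arbitrarily close to $0$. Then $v_s(\mathrm{Tr}[\bar\alpha]-1)>0$, and $\alpha=[\bar\alpha]/\mathrm{Tr}[\bar\alpha]$ has trace $1$. We get $v_s(\mathrm{Tr}(\alpha y)-y)\ge c+v_s(\alpha)$, and we conclude by (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm uniform}]
We show that $r_0=\rho(D(T))\ge h/(\nu+1)$. This gives the lower bound by Propositions \ref{prop rho} and \ref{prop crit}, and the assertion on Jordan--H\"older factors by Corollary \ref{cor add}.

Suppose $(\nu+1)r_0<h$. Take $s<r<r_0$ with $s$ irrational, and take $\mu$ with $\nu s<\mu<\min(\kappa(s),h-s)$. It suffices to prove $\lambda(s)\ge\mu$, since this contradicts Proposition \ref{prop cont} as $s\to r_0$.

Extend $v_s$ and $v'$ to tensor products with $T'$, using the weighted basis. By Proposition \ref{prop crit}, $\hM^{\dagger,r}(T')\subset W\otimes T'$ spans a model. By Cramer's rule, the valuation induced on it is equivalent to the one defined by a basis. Let $y\in\hM^{\dagger,r}(T')$ and $y_k=\Delta^ky$.

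As $y_k$ is fixed by $H_L$, \eqref{eq small} shows that $(g\otimes1)y_k-y_k$ has valuation at least $v_s(y_k)+h$ for $g\in H_L$. Lemma \ref{lem TS}(3) gives $\tilde y_k=a_k+b_k$, with $a_k\in\mathcal A\otimes T'$ and $b_k\in\mathcal X\otimes T'$, such that $v_s(y_k-\tilde y_k)\ge v_s(y_k)+\mu+s$. By \eqref{eq small} for $\gamma$ and Lemma \ref{lem TS}(1),
\[
v'\big(\tilde y_{k+1}-(\Delta\otimes1)\tilde y_k\big)\ge v'(\tilde y_k)+\mu.
\]
In particular $v'(a_{k+1})\ge v'(\tilde y_k)+\mu$.

Suppose that $b_k\ne0$ and $v'(b_k)\le v'(a_k)$ for some $k$. Then Lemma \ref{lem TS}(2) gives
\[
v'(b_{k+1})\le v'(b_k)+\nu s<v'(a_{k+1}).
\]
So the same holds for all later indices, and $v_s(y_k)\le k\nu s+O(1)$. This contradicts $\lambda(s)>\nu s$. Therefore $v'(\tilde y_k)=v'(a_k)$ for all $k$. It follows that $v_s(\Delta^ky)\ge v_s(y)-s+k\mu$, and $\lambda(s)\ge\mu$.

It remains to give the examples, for $p$ odd. Let $K_0/\Qp$ be unramified of degree $f$, and let $K=K_0(p^{1/e})$. Let $c$ be the Kummer cocycle of $p^{1/e}$ modulo $p^m$. Let $g\in G_K$ act on $T=\Zp[\zeta_{p^m}]$ by $z\mapsto\zeta_{p^m}^{c(g)}g(z)$. Then $d=p^{m-1}(p-1)$, and $T$ has finite image.

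The field cut out by $\Ind T$ contains $\Qp(\boldsymbol\mu_{p^n},p^{1/p^n})$, where $n=m+v(e)$. The highest upper break of the latter over $\Qp$ is $b=n+\frac1{p-1}$ (see \cite{Vi}). This is not an integer, so it is not a break of $\Gamma$. Hence $G_{\Qp}^b\cap H_{\Qp}$ acts nontrivially on $\Ind T$. By \cite[\S3.3]{Wi}, this is the ramification subgroup of $H_{\Qp}$ whose upper index is the value at $b$ of the cyclotomic Herbrand function, namely $2p^n-1$. Thus $j+1\ge2p^n$, and Theorem \ref{thm explicit}(1) gives $r(T)\le1/(2p^{v(e)}d)$.
\end{proof}

\subsection{Comparison with known results}
The closest earlier result is Theorem \ref{thm Gao}, which Gao proves with loose crystalline lifts and Wach modules. For $K=\mathbb Q_5$ and $d=2$ it gives $r(T)\ge1/10500$, while Theorem \ref{thm uniform} gives $r(T)\ge1/4$. The proofs of overconvergence in \cite{CC,BC,Ke15}, and the extensions in \cite{Po,DL}, produce a radius which suffices, and give no obstruction to a larger one. Crystalline representations over an unramified base are of finite height \cite{Co99}, so they have $r(T)=1$. This agrees with Theorem \ref{thm explicit}(1) for $j=0$.

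Several of our tools are adapted from the theory of $p$-adic differential equations. Proposition \ref{prop cont} is an analogue for $\gamma$ of the Frobenius antecedent theorem of Christol and Dwork \cite{CD}, and the lower bound in Theorem \ref{thm explicit}(1) is essentially their argument. Lemma \ref{lem comp} is modelled on their computation of spectral radii from a cyclic vector. Proposition \ref{prop improve} is inspired by the decomposition theorems of Robba, Dwork, Kedlaya and Xiao (see \cite{Ke10}); Azzouz \cite{Az} decomposes differential modules according to their spectrum. Generic radii for $q$-difference equations were studied by Di Vizio \cite{DV} and Pulita \cite{Pu}.

Step 3 of Lemma \ref{lem disc} is Amice's criterion for analyticity \cite{Am}. The growth of the powers of $\gamma-1$ is used for decompletion in characteristic $p$ by Berger and Rozensztajn \cite{BR}. Lemma \ref{lem TS} is a version of the Tate--Sen conditions of \cite{BC} with explicit constants.

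\end{document}
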